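\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\ba}{\backslash}
\newcommand{\norma}[1]{\|{#1}\|_1}

\title[Isospectrality in prescribed degrees]{Lens spaces isospectral on forms of prescribed degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for the spectrum on $p$-forms of a lens space in terms of its congruence lattice, and a lattice criterion for isospectrality in any single degree. We then show that, in high dimension, these conditions are subject to only one constraint. A finite set $I$ is the exact set of degrees, below the middle dimension, in which some two lens spaces are isospectral if and only if $I\cup\{-1\}$ contains $p$ whenever it contains $p-1$ and $p+1$. Every such set occurs in all sufficiently large odd dimensions, for arbitrarily large families.
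\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The \emph{$p$-spectrum} of a compact Riemannian manifold is the list of eigenvalues, with multiplicities, of the Hodge--Laplace operator on $p$-forms. Manifolds sharing it are called \emph{$p$-isospectral}. A basic problem is to decide how the spectra in different degrees depend on each other. For orientable manifolds $M$ and $M'$ of dimension $2n-1$, the degrees $p$ and $2n-1-p$ carry the same information, so the problem concerns the set
\[
I(M,M')=\{0\leq p\leq n-1: M\text{ and }M'\text{ are $p$-isospectral}\}.
\]

Lens spaces have been the usual testing ground. Ikeda~\cite{Ik88} found, for each $p_0$, lens spaces that are $p$-isospectral for $0\leq p\leq p_0$ and not for $p=p_0+1$. Lauret, Miatello and Rossetti~\cite{LMR16} related the spectra of a lens space to the one-norms of the vectors in a \emph{congruence lattice}, and found non-isometric lens spaces that are isospectral in every degree (see also \cite{DD18}). Lauret~\cite{La18} then expressed each $p$-spectrum in terms of this lattice, with coefficients given by five-fold alternating sums. He deduced a characterization of isospectrality on an initial interval $[0,p_0]$ of degrees.

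Other sets of degrees have been studied mainly by computer, by Gornet and McGowan~\cite{GM06,GM19} and by Lauret~\cite{La21}. These searches produced sporadic examples, including lens spaces that are isospectral on forms of some degree but not on functions. Lauret asked which sets can occur \cite[Question~1.1]{La21}, and studied the question for lens spaces of low dimension. One obstruction is present in every dimension. Call an integer $p\geq0$ a \emph{hole} of $I$ if
\[
p\notin I\qquad\text{and}\qquad p-1,\ p+1\in I\cup\{-1\}.
\]
For lens spaces $L$ and $L'$, the set $I(L,L')$ has no holes (see \cite[Prop.~2.1]{Ik88} and \cite[Prop.~2.2]{La21}).

In this paper we pass from initial intervals to arbitrary sets of degrees. We first put the main formula of \cite{La18} in closed form (Theorem~\ref{thm:formula}), which gives a lattice criterion for each single degree. This step is short. Our main result is that \emph{every finite set without holes equals $I(L,L')$ for some lens spaces $L$ and $L'$, in every sufficiently large odd dimension} (Corollary~\ref{cor:sets}). More generally, the coincidences among the coexact spectra of any number of lens spaces can be prescribed freely in finitely many degrees, with no coincidence in any of the remaining degrees (Theorem~\ref{thm:main}).

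The construction starts from an idea of Ikeda~\cite{Ik80,Ik88}, who described a lens space by the parameters missing from a complete system of units modulo $q$. We use instead a union of cosets of a subgroup of $\Z/q\Z$. Parameters lying in one such coset appear in \cite{LMR16,DD18}, and complete systems of units are used to raise the dimension in \cite{LL24}. In low degrees, the differences between the spectra are then governed by finitely many linear relations among the missing parameters. The new ingredient is a lattice of relations in which the number of relevant vectors is superpolynomial in the number of coordinates. This leaves enough room to prescribe those differences exactly.

Section~\ref{sec:results} contains the statements, and Section~\ref{sec:proofs} the proofs.

\section{Results}\label{sec:results}
Let $n\geq2$ and let $\Gamma$ be a finite subgroup of $\SO(2n)$. For $0\leq p\leq n-1$, let $F_\Gamma^p(z)$ be the power series whose coefficient of $z^k$, $k\geq0$, is the multiplicity of $(k+1+p)(k+2n-1-p)$ in the $p$-spectrum of $\Gamma\ba S^{2n-1}$. This series encodes the spectrum on coexact $p$-forms. We put $F_\Gamma^{-1}=0$, and we also write $F_L^p$ when $L=\Gamma\ba S^{2n-1}$.

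We will use two results of Ikeda. First, by \cite[Prop.~2.1]{Ik88}, the quotients by $\Gamma$ and $\Gamma'$ are $p$-isospectral if and only if
\begin{equation}\label{eq:criterion}
F_\Gamma^{p-1}=F_{\Gamma'}^{p-1}\qquad\text{and}\qquad F_\Gamma^{p}=F_{\Gamma'}^{p}.
\end{equation}
Second, by \cite[(2.13)]{Ik88},
\begin{equation}\label{eq:ikeda}
zF_\Gamma^p(z)=\frac{(-1)^{p+1}}{z^{p}}+\frac1{|\Gamma|}\sum_{b=0}^p(-1)^b(z^{-b}-z^{b+2})\sum_{\gamma\in\Gamma}\frac{\chi^{p-b}(\gamma)}{\det(1-z\gamma)},
\end{equation}
where $\chi^k$ is the character of $\bigwedge^k\C^{2n}$. Our normalization is that of \cite{La18}; Ikeda's series is $zF_\Gamma^p(z)$.

Let $T$ be the standard maximal torus of $\SO(2n)$. If $s_1,\dots,s_n$ are prime to $q$, the \emph{lens space} $L(q;s_1,\dots,s_n)$ is the quotient of $S^{2n-1}$ by the group generated by the element of $T$ with rotation angles $2\pi s_j/q$. For $\gamma\in T$ with angles $\theta_j$ and $\mu\in\Z^n$, write $\gamma^\mu=\exp(\sqrt{-1}\sum_j\mu_j\theta_j)$. The congruence lattice of a finite subgroup $\Gamma\subset T$ is
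\[
\mathcal L_\Gamma=\{\mu\in\Z^n:\gamma^\mu=1\text{ for all }\gamma\in\Gamma\}.
\]
Let $\norma\mu=\sum_j|\mu_j|$, and let $Z(\mu)$ be the number of zero entries of $\mu$. For $0\leq p\leq n-1$ we define
\begin{align*}
\vartheta_\Gamma^{(\ell)}(z)&=\sum_{\mu\in\mathcal L_\Gamma,\ Z(\mu)=\ell}z^{\norma\mu},
\qquad\quad
M_\Gamma^{(j)}(z)=\sum_{\ell=0}^n\binom{\ell}{j}\vartheta_\Gamma^{(\ell)}(z),\\
E_\Gamma^p(z)&=\sum_{j=0}^p(z-z^{-1})^jM_\Gamma^{(j)}(z)\sum_{a+b=p-j}\binom{n-1-j}{a}\binom{n-1-j}{b}z^{a-b},
\end{align*}
and $E_\Gamma^{-1}=0$. The symbol $[w^p]$ denotes the coefficient of $w^p$ in the expansion at $w=0$.

\begin{theorem}\label{thm:formula}
For a finite subgroup $\Gamma$ of $T$ and $0\leq p\leq n-1$,
\[
F_\Gamma^p(z)=\frac{E_\Gamma^p(z)}{z(1-z^2)^{n-1}}+\frac{(-1)^{p+1}}{z^{p+1}},
\]
and
\begin{equation}\label{eq:closed}
E_\Gamma^p(z)=[w^p]\sum_{\ell=0}^n\vartheta_\Gamma^{(\ell)}(z)\,(1+2zw+w^2)^\ell\big((1+zw)(1+w/z)\big)^{n-1-\ell}.
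\end{equation}
In particular, the quotients of $S^{2n-1}$ by finite subgroups $\Gamma$ and $\Gamma'$ of $T$ are $p$-isospectral if and only if $E_\Gamma^{p-1}=E_{\Gamma'}^{p-1}$ and $E_\Gamma^{p}=E_{\Gamma'}^{p}$.
\end{theorem}

Thus the five-fold sum in \cite[Thm.~2.2]{La18} can be replaced by one coefficient of a product. Since the $E_\Gamma^p$ depend triangularly on the moments $M_\Gamma^{(j)}$, isospectrality for all $p\leq p_0$ amounts to the equality of the moments with $j\leq p_0$. This is \cite[Cor.~2.3]{La18}.

Our main theorem says that, in high dimension, the equalities $E_\Gamma^p=E_{\Gamma'}^p$ for any given finite set of values of $p$ are independent of each other, even for cyclic groups acting freely.

\begin{theorem}\label{thm:main}
Let $R\geq2$. For each $p\geq0$, let $\sim_p$ be an equivalence relation on $\{1,\dots,R\}$, and assume that $\sim_p$ is equality for all but finitely many $p$. Then, for every sufficiently large $n$, there are infinitely many prime powers $q$ with the following property. There exist lens spaces $L_1,\dots,L_R$ of dimension $2n-1$, with fundamental group of order $q$, such that
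\[
F_{L_i}^p=F_{L_{i'}}^p\iff i\sim_p i'
\]
for all $i$, $i'$ and all $0\leq p\leq n-1$.
\end{theorem}

\begin{corollary}\label{cor:sets}
For a finite set $I$ of non-negative integers, the following are equivalent.
\begin{enumerate}
\item $I=I(L,L')$ for some lens spaces $L$ and $L'$ of the same dimension.
\item $I$ has no holes.
\item For every $R\geq2$ and every sufficiently large $n$, there are lens spaces $L_1,\dots,L_R$ of dimension $2n-1$ with isomorphic fundamental groups such that $I(L_i,L_{i'})=I$ for all $i\neq i'$.
\end{enumerate}
\end{corollary}

For instance, for each $p\geq2$ and each large $n$ there are lens spaces that are isospectral in degrees $p$ and $2n-1-p$, and in no other degree.

\begin{remark}\label{rem:dimension}
A lower bound on $n$ beyond $n>\max I$ is necessary. Indeed, it is proved in \cite{La21} that $I(L,L')$ never has exactly $n-1$ elements. The threshold given by our proof is effective but very large, and we do not determine which sets occur in a given dimension.
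\end{remark}

\section{Prescribing the spectra of lens spaces}\label{sec:proofs}
We begin with Theorem~\ref{thm:formula}. We then establish three lemmas, and use them to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:sets}.

\begin{notation}
Put $\Omega=(x-z)(1-xz)$ and
\[
H_\Gamma(x,z)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\frac{\det(1-x\gamma)}{\det(1-z\gamma)},
\qquad
f(t)=\frac{(1-zt)(1-z/t)}{(1-xt)(1-x/t)}.
\]
Up to the sign of $x$, the function $H_\Gamma$ is the Hodge series of \cite{DD18}.
\end{notation}

Since $\sum_{b\geq0}(z^{-b-1}-z^{b+1})x^b=-(1-z^2)/\Omega$, formula \eqref{eq:ikeda} reads
\begin{equation}\label{eq:FH}
F_\Gamma^p(z)=(-1)^{p+1}\Big(z^{-p-1}+(1-z^2)\,[x^p]\frac{H_\Gamma(x,z)}{\Omega}\Big).
\end{equation}
From $(1-x^2)/((1-xt)(1-x/t))=\sum_{k\in\Z}x^{|k|}t^k$ we get the following identity of power series in $x$:
\begin{equation}\label{eq:fourier}
f(t)=A+B\sum_{k\neq0}x^{|k|-1}t^k,
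\qquad A=\frac{1-2xz+z^2}{1-x^2},\quad B=\frac{\Omega}{1-x^2}.
\end{equation}

The next argument extends the one given for $p=0$ in \cite[\S3]{LMR21}.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Apply \eqref{eq:fourier}, with $x$ and $z$ interchanged, to each of the $n$ rotation planes of $\gamma$. Averaging over $\Gamma$ keeps the terms $\gamma^\mu$ with $\mu\in\mathcal L_\Gamma$, so
\[
H_\Gamma(x,z)=\frac1{(1-z^2)^n}\sum_{\ell=0}^n\vartheta_\Gamma^{(\ell)}(z)\,(1-2xz+x^2)^\ell(-\Omega/z)^{n-\ell}.
\]
Put $x=-w$, so that $-\Omega/z=(1+zw)(1+w/z)$. Then \eqref{eq:FH} gives the formula for $F_\Gamma^p$, with the right side of \eqref{eq:closed} in place of $E_\Gamma^p$. To obtain \eqref{eq:closed}, write
\[
1+2zw+w^2=(1+zw)(1+w/z)+(z-z^{-1})w
\]
and expand its $\ell$-th power. The last assertion follows from \eqref{eq:criterion}.
\end{proof}

We now fix the data of Theorem~\ref{thm:main}.

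\begin{notation}
Choose an odd integer $N\geq3$ such that $\sim_p$ is equality for $p\geq N$. For $1\leq i\leq R$, set
\[
P_i(w)=\sum_{p=0}^{N-1}\min\{i':i'\sim_p i\}\,w^p.
\]
For $p<N$ we have $[w^p](P_i-P_{i'})=0$ if and only if $i\sim_p i'$.

For $l\geq0$, let $c_l\in\Z[c]$ be the polynomial with $c_l(\omega+\omega^{-1})=\omega^l+\omega^{-l}$. In the ring $\mathcal R=\Z[S,c,x]/(x^N)$, where $S$, $c$ and $x$ are indeterminates, define
\[
U=(1-2xS+x^2)^{-1},\qquad \tau=(x-S)U,\qquad Y=1+S^2\sum_{l\geq1}c_lx^{2l-2}.
\]

For $\mu\in\Z^h$, let $\sigma(\mu)$ be the number of non-zero entries of $\mu$, and call $e(\mu)=\norma\mu-\sigma(\mu)$ its \emph{excess}. We say that $\mu$ is \emph{short} if $e(\mu)<N$. The entries of a short vector have absolute value at most $N$. A subgroup $\Lambda\subset\Z^h$ is \emph{balanced} if it is a direct summand of $\Z^h$ and all its vectors have coordinate sum zero. For $\phi\in\Z^h$, set
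\[
\Theta(\Lambda,\phi)=1+\sum_{\pm\mu}c_{|\phi\cdot\mu|}\,S^{\sigma(\mu)}x^{e(\mu)}\in\mathcal R,
\]
where $\pm\mu$ runs over the pairs of non-zero short vectors of $\Lambda$. On substituting $c=\omega+\omega^{-1}$, this becomes $\sum_{\mu\in\Lambda}\omega^{\phi\cdot\mu}S^{\sigma(\mu)}x^{e(\mu)}$ modulo $x^N$. Hence $\Theta$ is multiplicative under direct sums on disjoint sets of coordinates. Note that
\begin{equation}\label{eq:pair}
\Theta\big(\Z(1,-1),(1,0)\big)=Y.
\end{equation}
Finally, for $e\geq0$ let $\nu(e)=(1,\dots,1,-e-1)\in\Z^{e+2}$. This vector has coordinate sum zero and excess $e$.
\end{notation}

The first lemma solves the equation that will arise in low degrees. The point is that the solution has bounded degree and coefficients of polynomial size.

\begin{lemma}\label{lem:algebra}
There exist a constant $C$ and a non-empty finite set $\mathcal T$ of integer triples $(\sigma,e,l)$, with $\sigma\geq0$, $0\leq e<N$, $l\geq1$ and $\sigma\equiv e\pmod2$, having the following property. For all integers $a_1,a_2,a_3\geq0$ and each $i$, there is an element
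\begin{equation}\label{eq:Qform}
Q_i=\sum_{(\sigma,e,l)\in\mathcal T}\alpha_{\sigma,e,l}\,S^\sigma x^e(c_l-2),\qquad \alpha_{\sigma,e,l}\in\Z,
\end{equation}
with $|\alpha_{\sigma,e,l}|\leq C(1+\max(a_1,a_2,a_3))^{3N}$, such that in $\mathcal R$
\begin{equation}\label{eq:Qidentity}
S^{a_1}U^{a_2}Y^{a_3}Q_i=(1-x^2)(c-2)(-\tau)^{a_1+N-1}(1+c\tau^2)^{a_3+N-1}P_i(x\tau).
\end{equation}
\end{lemma}

\begin{proof}
Let $(X,X_0)$ be one of the pairs $(S,-\tau)$, $(U,1)$, $(Y,1+c\tau^2)$. In each case $X_0-X$ is divisible by $x$, so $(X_0-X)^N=0$. By the binomial theorem, the element
\[
X^{[a]}=\sum_{j=0}^{N-1}\binom{a+N-1}{j}X^{N-1-j}(X_0-X)^j
\]
satisfies $X^aX^{[a]}=X_0^{a+N-1}$. Therefore \eqref{eq:Qidentity} holds for
\[
Q_i=(1-x^2)(c-2)\,S^{[a_1]}U^{[a_2]}Y^{[a_3]}P_i(x\tau).
\]
This is a combination of finitely many elements of $\mathcal R$ that do not depend on $a_1,a_2,a_3$, and its coefficients are products of three binomial coefficients as above. So $Q_i$ has bounded degree, and its coefficients obey a bound of the stated form.

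The involution $(S,x)\mapsto(-S,-x)$ fixes $c$, $U$ and $Y$, and changes the sign of $\tau$. As $N-1$ is even, it fixes each $X^{[a]}$, and hence $Q_i$. Thus only monomials $S^\sigma x^e$ with $\sigma\equiv e\pmod 2$ occur. Finally, the polynomials $c_l-2$ with $l\geq1$ form a $\Z$-basis of $(c-2)\Z[c]$.
\end{proof}

The second lemma realizes coefficients of size $2^{k-1}$ using $O(k^2)$ coordinates. The lattice itself does not depend on the coefficients.

\begin{lemma}\label{lem:lattice}
For each $k\geq1$ there exist a balanced subgroup $\Lambda_1\subset\Z^{h_1}$ with $h_1=O(k^2)$, an integer $\sigma_0$ with $3\leq\sigma_0\leq h_1$, and $\Theta_0\in\mathcal R$, such that:
\begin{enumerate}
\item every non-zero short vector $\mu\in\Lambda_1$ has $\sigma(\mu)\geq\sigma_0$;
\item for every $Q$ of the form \eqref{eq:Qform} with all $|\alpha_{\sigma,e,l}|<2^{k-1}$, there is $\phi\in\Z^{h_1}$ with $\Theta(\Lambda_1,\phi)=\Theta_0+S^{\sigma_0}Q$.
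\end{enumerate}
The implied constant depends only on $N$ and $\mathcal T$.
\end{lemma}

\begin{proof}
For each $\kappa=(\sigma,e,l,j)\in\mathcal T\times\{0,\dots,k-1\}$, take integer variables $v_\kappa$ and $y_{\kappa,1},\dots,y_{\kappa,j}$. Put $v=\sum_\kappa v_\kappa$, and let $\mathcal F$ be the set of the linear forms
\[
0,\qquad v_\kappa,\qquad y_{\kappa,\beta},\qquad v_\kappa-y_{\kappa,\beta}.
\]
Let $\nu_\kappa$ be the vector $\nu(e)$ followed by $(\sigma+N-1-e)/2$ pairs $(1,-1)$. It has first entry $1$, coordinate sum zero, excess $e$, and $\sigma+N+1$ entries, all non-zero.

Define $\Lambda_1$ as the set of vectors obtained, as the variables range over $\Z$, by concatenating
\begin{enumerate}
\item[(a)] $N$ copies of $(v-2\varphi,\,2\varphi-v)$, for each $\varphi\in\mathcal F$;
\item[(b)] the triple $(y,\,v-y,\,-v)$, for each variable $y=y_{\kappa,\beta}$;
\item[(c)] the vector $v_\kappa\nu_\kappa$, for each $\kappa$.
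\end{enumerate}
There are $O(k^2)$ coordinates and their sum is zero. Every variable occurs as a coordinate, so $\Lambda_1$ is a direct summand.

Consider a short vector of $\Lambda_1$. By (a), $|v-2\varphi|\leq1$ for all $\varphi\in\mathcal F$, and in particular $|v|\leq1$. If $v=0$, then every $\varphi$ vanishes and the vector is zero. If $v=1$, then every $\varphi$ lies in $\{0,1\}$. In this case exactly one $v_\kappa$ equals $1$, its variables $y_{\kappa,\beta}$ lie in $\{0,1\}$, and all other variables vanish.

Conversely, for $\kappa=(\sigma,e,l,j)$ there are $2^j$ such choices. For each of them, the entries in (a) are $\pm1$, and each triple in (b) is a permutation of $(1,0,-1)$. The resulting vector therefore has excess $e$ and $\sigma_0+\sigma$ non-zero entries, where
\[
\sigma_0=2N|\mathcal F|+2\,\#\{y_{\kappa,\beta}\}+N+1.
\]
Together with their negatives, these are all the non-zero short vectors. This proves (1) and the bounds on $\sigma_0$.

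Given $Q$, write $2^{k-1}+\alpha_{\sigma,e,l}=\sum_{j=0}^{k-1}\epsilon_{\sigma,e,l,j}2^j$ with digits $\epsilon_\kappa\in\{0,1\}$. Since the $v_\kappa$ are coordinates, there is $\phi$ that restricts to the form $\sum_\kappa\epsilon_\kappa l\,v_\kappa$ on $\Lambda_1$. Then
\[
\Theta(\Lambda_1,\phi)=1+S^{\sigma_0}\sum_{\kappa=(\sigma,e,l,j)}2^jS^\sigma x^e\big(2+\epsilon_\kappa(c_l-2)\big),
\]
which is $S^{\sigma_0}Q$ plus a term independent of $Q$.
\end{proof}

The third lemma cuts out the short vectors of a balanced subgroup by a single congruence.

\begin{lemma}\label{lem:congruence}
Let $\Lambda\subset\Z^h$ be balanced. For every sufficiently large prime power $g$, there is $a\in\Z^h$ orthogonal to $\Lambda$, with all entries prime to $g$, such that $a\cdot\mu\not\equiv0\pmod g$ for every short $\mu\notin\Lambda$.
\end{lemma}

\begin{proof}
Since $\Lambda$ is a direct summand, each $\mu\notin\Lambda$ defines a non-zero linear form on $\Lambda^\perp\subset\Q^h$. There are finitely many short vectors, so some integer vector $a'\in\Lambda^\perp$ has $a'\cdot\mu\neq0$ for all short $\mu\notin\Lambda$. The standard basis vectors are short and lie outside $\Lambda$, so the entries of $a'$ are non-zero.

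Let $K>Nh$ be a multiple of their product, and put $a''=(1,\dots,1)+Ka'$. Then $a''\in\Lambda^\perp$. Moreover $a''\cdot\mu\neq0$ for all short $\mu\notin\Lambda$, because $\norma\mu\leq Nh$. A prime dividing some entry of $a'$ divides no entry of $a''$. So one of $a'$ and $a''$ works as soon as $g$ exceeds $|a'\cdot\mu|$ and $|a''\cdot\mu|$ for all short $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We construct the lens spaces in three steps, and then compare their spectra in three claims.

\smallskip
\noindent\emph{The lattice of relations.}
Let $\nu_*=(1,-1,2,-2,\dots,2,-2)\in\Z^{2N+2}$. For $1\leq i\leq R$ and $N\leq e\leq5N+1$, let $\nu_{i,e}$ be a copy of $\nu(e)$. Place these vectors on disjoint sets of coordinates, and put
\[
\Lambda_2=\Z\nu_*\oplus\bigoplus_{i,e}\Z\nu_{i,e}\subset\Z^{h_2}.
\]
This subgroup is balanced and has no non-zero short vector. Its role is to separate the spectra in degrees $p\geq N$. Note that $h_2>5N+2$.

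Take $\Lambda_1$ from Lemma~\ref{lem:lattice} and put $m_0=2(h_1+h_2)+4$. Since $m_0=O(k^2)$, we can fix $k$, independently of $n$, so that
\begin{equation}\label{eq:k}
C(2m_0)^{3N}<2^{k-1}.
\end{equation}
Given $n$, choose $d\geq0$ and $d'\in\{0,1\}$ with $2d+d'<m_0$ such that $m_0$ divides $n+h$, where $h=h_1+2d+h_2+d'$. Then $d+d'\leq m_0/2$, so
\begin{equation}\label{eq:count}
h<2m_0\qquad\text{and}\qquad h-d\leq m_0-2.
\end{equation}
Define the balanced subgroup
\[
\Lambda=\Lambda_1\oplus\big(\Z(1,-1)\big)^{\oplus d}\oplus\Lambda_2\oplus\{0\}^{d'}\subset\Z^h.
\]
The $2d$ coordinates following those of $\Lambda_1$ form $d$ \emph{pairs}. Let $J$ be the set of the last $h_2+d'$ coordinates.

Let $Q_i$ be given by Lemma~\ref{lem:algebra} for $(a_1,a_2,a_3)=(\sigma_0-1,h-1,d)$. By \eqref{eq:k} and \eqref{eq:count}, Lemma~\ref{lem:lattice}(2) applies to $Q_i$. Extend the resulting vector to $\phi_i=(\phi_{ij})_j\in\Z^h$ as follows. It equals $(1,0)$ on each pair. On $J$, it equals $1$ at the first coordinate of each $\nu_{i,e}$ with this index $i$, and $0$ elsewhere. By \eqref{eq:pair},
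\begin{equation}\label{eq:Thetadiff}
\Theta(\Lambda,\phi_i)-\Theta(\Lambda,\phi_{i'})=Y^dS^{\sigma_0}(Q_i-Q_{i'}).
\end{equation}

\smallskip
\noindent\emph{The bases.}
Only finitely many $\Lambda$ arise as $n$ varies. The largest prime power dividing an integer tends to infinity with the integer. Hence, for large $n$, the integer $(n+h)/m_0$ has a prime power divisor $g>2h$ to which Lemma~\ref{lem:congruence} applies. Let $r$ be the prime dividing $g$, let $a$ be the vector given by that lemma, and write
\[
n+h=mg,\qquad m\geq m_0.
\]
For $j\neq j'$, we have $|a_j|=|a_{j'}|$ only if $j$ and $j'$ form a pair, and in that case $a_j=a_{j'}$. Indeed, such an equality gives a short vector of $\Lambda$ supported on $\{j,j'\}$, and $\sigma_0\geq3$.

We choose integers $b_1,\dots,b_m$ prime to $r$, called \emph{bases}, and a vector $u\in\Z^h$. Put $m'=m-|J|$, and $u_j=a_j$ for $j\notin J$. The bases $b_1,\dots,b_{m'}$ consist of these $u_j$, taken only once for each pair, and of $m-(h-d)$ \emph{spare} integers. By \eqref{eq:count} there are at least two spare bases. We arrange that $b_1=b_2$ are spare and that $|b_2|,\dots,|b_{m'}|$ are distinct. The remaining bases are the $u_j$ with $j\in J$. We choose them successively, with $u_j\equiv a_j\pmod g$, so that
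\begin{equation}\label{eq:growth}
b_\lambda>2g\sum_{\lambda'<\lambda}|b_{\lambda'}|\qquad\text{for }\lambda>m'.
\end{equation}
Finally, put $\rho=g\sum_\lambda|b_\lambda|$, and let $q$ be any power of $r$ with $q>2g\rho$.

\smallskip
\noindent\emph{The lens spaces.}
The \emph{block} of a base $b$ is the list of the $g$ residues $b+sq/g$ modulo $q$, for $0\leq s<g$. All of them are units. From the $m$ blocks, taken with multiplicity, delete the $h$ residues
\[
u_j+\phi_{ij}\,q/r\qquad(1\leq j\leq h).
\]
Each one is deleted from the block of $u_j$. This is possible because the two residues coming from a pair are distinct. The remaining $mg-h=n$ residues are the parameters of a lens space $L_i$ with fundamental group $\Gamma_i$ of order $q$.

\smallskip
Fix $i\neq i'$. For an $r$-th root of unity $\omega\neq1$, set
\[
\Pi(x,t)=\prod_{\lambda=1}^m(1-x^gt^{gb_\lambda})(1-x^gt^{-gb_\lambda}),
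\qquad
\Psi_i^\omega=\Pi(x,t)\prod_{j=1}^hf(\omega^{\phi_{ij}}t^{u_j}).
\]
The denominators of the factors $f$ cancel against $\Pi$. So $\Psi_i^\omega$ lies in $\Q(\omega)[x,z,t^{\pm1}]$, has degree $2h$ in $z$, and involves only exponents of $t$ in $[-\rho,\rho]$. Since $f=1$ for $z=x$ and $f=x^{-2}$ for $z=1/x$, the difference $\Psi_i^\omega-\Psi_{i'}^\omega$ is divisible by $\Omega$. Let $\langle\,\cdot\,\rangle$ denote the sum of the terms whose exponent of $t$ is divisible by $g$, and write
\[
D^\omega=\frac{\langle\Psi_i^\omega-\Psi_{i'}^\omega\rangle}{\Omega}=\sum_{p\geq0}D_p^\omega(z,t)\,x^p.
\]

\begin{claim}\label{claim:poles}
For $0\leq p\leq n-1$, one has $F_{L_i}^p=F_{L_{i'}}^p$ if and only if $D_p^\omega=0$ for all $\omega\neq1$ with $\omega^r=1$.
\end{claim}

\begin{proof}
\renewcommand{\qedsymbol}{$\blacksquare$}
The elements of $\Gamma_i$ are indexed by the $q$-th roots of unity $\zeta$. The element $\gamma_i(\zeta)$ has eigenvalues $\zeta^{\pm s}$, where $s$ runs over the parameters of $L_i$. If $\zeta$ is not primitive, then $\zeta^{q/r}=1$ and these eigenvalues do not depend on $i$. If $\zeta$ is primitive, then $\omega=\zeta^{q/r}\neq1$ and $\zeta^{q/g}$ has order $g$. Thus the full blocks have determinant $\Pi(x,\zeta)$, and
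\[
\frac{\det(1-x\gamma_i(\zeta))}{\det(1-z\gamma_i(\zeta))}=\frac{\Psi_i^\omega(x,z,\zeta)}{\Pi(z,\zeta)}.
\]
Multiplication by a $g$-th root of unity permutes the primitive $\zeta$, and changes neither $\omega$ nor $\Pi(z,\zeta)$. So we may replace $\Psi_i^\omega$ by $\langle\Psi_i^\omega\rangle$ when summing over them. By \eqref{eq:FH},
\begin{equation}\label{eq:difference}
F_{L_i}^p-F_{L_{i'}}^p=\frac{(-1)^{p+1}(1-z^2)}{q}\sum_{\zeta\text{ primitive}}\frac{D_p^{\omega}(z,\zeta)}{\Pi(z,\zeta)},\qquad\omega=\zeta^{q/r}.
\end{equation}
This proves one implication.

Suppose that the sum in \eqref{eq:difference} vanishes. Given $\omega$, choose a primitive $\zeta_0$ with $\zeta_0^{q/r}=\omega$, and let $z_0$ be any solution of $z_0^g=\zeta_0^{gb_1}$. The integers $\pm b_2,\dots,\pm b_m$ are distinct modulo $q/g$, while $b_1=b_2$. Hence $\Pi(z,\zeta)$ has a double zero at $z_0$ if $\zeta^g=\zeta_0^{\pm g}$, and at most a simple zero otherwise. The summands with $\zeta^g=\zeta_0^{\pm g}$ are all equal, because they are invariant under $(\omega,t)\mapsto(\omega^{-1},t^{-1})$ and depend on $t$ only through $t^g$. It follows that $D_p^\omega(z_0,\zeta_0)=0$.

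There are $g>2h$ choices of $z_0$, so $D_p^\omega(z,\zeta_0)$ is the zero polynomial in $z$. The degree of $\zeta_0$ over $\Q(\omega)$ is $q/r>2\rho$. Therefore $D_p^\omega(z,t)=0$.
\end{proof}

\begin{claim}\label{claim:low}
For $p<N$ and every $\omega$, one has $D_p^\omega=0$ if and only if $i\sim_p i'$.
\end{claim}

\begin{proof}
\renewcommand{\qedsymbol}{$\blacksquare$}
We compute modulo $x^N$. Since $g>N$, we have $\Pi\equiv1$. By \eqref{eq:fourier},
\[
\langle\Psi_i^\omega\rangle\equiv\sum_{\mu\in\Z^h,\ g\mid u\cdot\mu}\omega^{\phi_i\cdot\mu}\,t^{u\cdot\mu}A^{h-\sigma(\mu)}B^{\sigma(\mu)}x^{e(\mu)}.
\]
Only short vectors contribute. As $u\equiv a\pmod g$, the short vectors in this sum are exactly those of $\Lambda$. They vanish on $J$, so they satisfy $u\cdot\mu=a\cdot\mu=0$.

Map $\mathcal R$ to $\C(z)[x]/(x^N)$ by $S\mapsto B/A$ and $c\mapsto\omega+\omega^{-1}$. We have shown that $\langle\Psi_i^\omega\rangle\equiv A^h\Theta(\Lambda,\phi_i)$. From $B=xA-z$ we get $x-S=z/A$, and then
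\[
U^{-1}=1-x^2+2x(x-S)=\frac{1+z^2}{A},\qquad \tau=\frac{z}{1+z^2}.
\]
In particular, the image of $\tau$ does not involve $x$. Since $\Omega=(1-x^2)AS$, equations \eqref{eq:Thetadiff} and \eqref{eq:Qidentity} give
\begin{align*}
D^\omega&\equiv\frac{(1+z^2)^{h-1}}{1-x^2}\,S^{\sigma_0-1}U^{h-1}Y^d\,(Q_i-Q_{i'})\\
&\equiv(c-2)(1+z^2)^{h-1}(-\tau)^{\sigma_0+N-2}(1+c\tau^2)^{d+N-1}\,(P_i-P_{i'})(x\tau).
\end{align*}
The factor in front of $(P_i-P_{i'})(x\tau)$ is a rational function of $z$ alone, and it is non-zero because $c\neq2$. The claim follows from the choice of the $P_i$.
\end{proof}

\begin{claim}\label{claim:high}
For $N\leq p\leq n-1$ and every $\omega$, one has $D_p^\omega\neq0$.
\end{claim}

\begin{proof}
\renewcommand{\qedsymbol}{$\blacksquare$}
We look for a power of $t$ whose coefficient in $D^\omega$ involves $x^p$. Let
\[
\psi(t)=(1-x^gt^g)(1-x^gt^{-g})f(t)=\sum_{|s|\leq g}\psi_st^s.
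\]
By \eqref{eq:fourier}, for $0<|s|<g$,
\begin{equation}\label{eq:psi}
\begin{aligned}
\psi_0&=(1+z^2)(1+x^2+\dots+x^{2g-2})-2z(x+x^3+\dots+x^{2g-3}),\\
\psi_s&=\Omega\,x^{|s|-1}(1+x^2+\dots+x^{2(g-|s|-1)}).
\end{aligned}
\end{equation}
We factor $\Psi_i^\omega=\Xi_i\prod_{j\in J}\psi(\omega^{\phi_{ij}}t^{u_j})$, where
\begin{equation}\label{eq:Xi}
\Xi_i=\prod_{\lambda\leq m'}\ \prod_{\epsilon^g=1}(1-X_{\lambda,\epsilon}\,\epsilon\,t^{b_\lambda})(1-X_{\lambda,\epsilon}\,\epsilon^{-1}t^{-b_\lambda}).
\end{equation}
Here $X_{\lambda,\epsilon}=z$ for the deleted residues, and $X_{\lambda,\epsilon}=x$ for the others. The number $\delta_\lambda\in\{0,1,2\}$ of residues deleted from block $\lambda$ does not depend on $i$.

For $\theta>0$, put $\mathcal A=\{\lambda\leq m':|b_\lambda|\geq\theta\}$ and
\[
\beta_{\mathcal A}=g\sum_{\lambda\in\mathcal A}|b_\lambda|,\qquad
\delta_{\mathcal A}=\sum_{\lambda\in\mathcal A}\delta_\lambda,\qquad
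p_{\mathcal A}=g|\mathcal A|-\delta_{\mathcal A}.
\]
As $\theta$ decreases, $p_{\mathcal A}$ increases in steps of size at most $2g$, from $0$ to
\[
p^*=n-|J|(g-1).
\]
There is only one way to obtain $t^{\beta_{\mathcal A}}$ from at most $g|\mathcal A|$ of the factors of \eqref{eq:Xi}, namely to take those whose exponent of $t$ is at least $\theta$. Since $\prod_{\epsilon^g=1}(-\epsilon)=-1$, the coefficient $\xi_i$ of $t^{\beta_{\mathcal A}}$ in $\Xi_i$ satisfies
\begin{equation}\label{eq:xi}
\xi_i=(-1)^{|\mathcal A|}x^{p_{\mathcal A}}z^{\delta_{\mathcal A}}+\text{terms of higher total degree in }x,z.
\end{equation}
The same holds for $\xi_{i'}$. If $\mathcal A=\{1,\dots,m'\}$, then $\beta_{\mathcal A}$ is the top exponent in \eqref{eq:Xi}, and there are no higher terms.

Now let $\mu=s\nu_*+\nu_{i,e}\in\Lambda$, with $0\leq s<g/2$ and $N\leq e\leq5N+1$. This vector is supported on $J$, and its entries have absolute value less than $g$. Also $g\mid u\cdot\mu$, $\phi_i\cdot\mu=1$ and $\phi_{i'}\cdot\mu=0$. By \eqref{eq:growth}, the exponent of a term of $\Psi_i^\omega$ or $\Psi_{i'}^\omega$ determines which power of $t$ was taken from each factor $\psi$. Hence the coefficient of $t^{\beta_{\mathcal A}+u\cdot\mu}$ in $D^\omega$ is
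\begin{equation}\label{eq:coefficient}
(\omega\xi_i-\xi_{i'})\,G_\mu,\qquad\text{where }G_\mu(x,z)=\frac1\Omega\prod_{j\in J}\psi_{\mu_j}.
\end{equation}

Suppose first that $N\leq p\leq p^*+N$. Choose $\mathcal A$ with $0\leq p-N-p_{\mathcal A}<2g$. We have $e(s\nu_*)=(4N+2)s-2N-2$ for $s\geq1$. Take the largest $s\geq0$ with $e(s\nu_*)\leq p-N-p_{\mathcal A}$. Then $s\leq g/7+1<g/2$, and $e=p-p_{\mathcal A}-e(s\nu_*)$ lies in $[N,5N+1]$. The corresponding $\mu$ has $p_{\mathcal A}+e(\mu)=p$. By \eqref{eq:psi} and \eqref{eq:xi}, the homogeneous part of lowest degree of \eqref{eq:coefficient} is
\[
(-1)^{|\mathcal A|}(\omega-1)\,x^{p}z^{\delta_{\mathcal A}}(x-z)^{\sigma(\mu)-1}.
\]
Its coefficient of $x^p$ is non-zero, so $D_p^\omega\neq0$.

Suppose next that $p^*+N<p\leq n-1$. Take $\mathcal A=\{1,\dots,m'\}$ and $\mu=\nu_{i,N}$. Then \eqref{eq:coefficient} equals $\pm(\omega-1)x^{p^*}z^{\delta_{\mathcal A}}G_\mu$. At $z=-1$ we have $\Omega=(1+x)^2$. By \eqref{eq:psi}, each coefficient of $G_\mu(x,-1)$ is at least the corresponding coefficient of
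\[
x^N(1+x+\dots+x^{2g-2})^{|J|-N-2}.
\]
Since $|J|-N-2\geq|J|/2$, these coefficients are positive in all degrees from $N$ to $N+|J|(g-1)$. This range contains $p-p^*$, so again $D_p^\omega\neq0$.
\end{proof}

The three claims show that $L_1,\dots,L_R$ have the required spectra. Since $q$ may be any sufficiently large power of $r$, Theorem~\ref{thm:main} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sets}]
Clearly (3) implies (1). Assume (1), and let $p\geq0$ satisfy $p-1,p+1\in I\cup\{-1\}$. By \eqref{eq:criterion} and the convention $F^{-1}=0$, we have $F_L^{p-1}=F_{L'}^{p-1}$ and $F_L^p=F_{L'}^p$. Thus $p\in I$, which proves (2).

Assume (2), and put $I'=\{p\geq0:p\in I\text{ or }p+1\in I\}$. Apply Theorem~\ref{thm:main}, letting $\sim_p$ have a single class for $p\in I'$ and be equality otherwise. We may assume that $n$ exceeds all elements of $I$. By \eqref{eq:criterion}, for $i\neq i'$ and $p\leq n-1$, the spaces $L_i$ and $L_{i'}$ are $p$-isospectral if and only if $p\in I'$ and $p-1\in I'\cup\{-1\}$. Every $p\in I$ satisfies both conditions. If some $p\notin I$ satisfied them, then $p+1\in I$ and $p-1\in I\cup\{-1\}$, so $p$ would be a hole. Hence $I(L_i,L_{i'})=I$.
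\end{proof}

\end{document}
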